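\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\def\med{\medskip\noindent}
\def\eps{{\varepsilon}}
\def\f{\varphi}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\X{\mathcal{X}}
\def\I{\mathcal{I}}
\def\Sol{\mathcal{S}}
\def\K{\mathcal{K}}
\def\Od{\mathcal{O}}
\def\Ev{\mathcal{E}}
\def\Cbar{\overline{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[Sharp stratification and jumps of the quantized mass]{Sharp stratification of the relaxed Coulomb cost and jumps of the quantized mass}
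\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The relaxed multi-marginal Coulomb cost is computed by splitting a sub-probability into strata with a fixed number of particles. We determine, up to one particle, how far apart two strata of an optimal splitting can be. In every dimension $d\ge2$, the largest possible distance from the stratum $k$ to a higher one is either the integer nearest to $\sqrt{2k}$ or this integer minus one, and the first alternative holds for infinitely many $k$. Thus the square root bound of Di Marino, Lewin and Nenna is optimal, including its constant; the best earlier examples had a spread of order $k^{\log2/\log6}$. We then show that the same law governs the jumps of the quantized mass of minimizers when an external potential is strengthened. These jumps occur in both directions, so that the mass is not a monotone function of the charge as soon as there are three particles.
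\end{abstract}

\maketitle

\section{Introduction}\label{sintro}

In the strongly correlated regime of {\it Density Functional Theory}, the density of a system of $N\ge2$ electrons is sought as a probability $\rho$ on $\R^d$ minimizing $C(\rho)-\int V\,d\rho$, where
\begin{itemize}
\item $C(\rho)$ is the optimal transport cost with $N$ marginals equal to $\rho$, associated with the Coulomb repulsion
$$c(x_1,\dots,x_N)=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}\;;$$
\item $V$ is an external potential, here continuous and vanishing at infinity.
\end{itemize}
Since electrons may escape to infinity, the well-posed problem is
\be\label{minrelax}
\min\left\{\Cbar(\rho)-\int V\,d\rho\ :\ \rho\in\PP^-\right\},
\ee
where $\PP^-$ is the set of sub-probabilities and $\Cbar$ is the weak* relaxation of $C$.

Bouchitt\'e, Buttazzo, Champion and De Pascale \cite{bbcd} proved two structure theorems for this problem. The first one \cite[Theorem 2.2]{bbcd} is the {\it stratification formula}
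\be\label{strat}
\Cbar(\rho)=\inf\left\{\sum_{k=1}^N\C_k(\rho_k)\ :\ \rho_k\in\PP^-,\ \sum_{k=1}^N\frac kN\rho_k=\rho,\ \sum_{k=1}^N\|\rho_k\|\le1\right\},
\ee
in which the infimum is attained when finite. Here $\C_1\equiv0$, and $\C_k(\mu)$ is the least Coulomb cost of a nonnegative measure on $(\R^d)^k$ with all marginals equal to $\mu$. We call the stratum $k\ge1$ of a decomposition {\it active} if $\rho_k\ne0$, and the stratum $0$ active if $\sum_k\|\rho_k\|<1$. The second one \cite[Theorem 5.6]{bbcd} is {\it mass quantization}: if $\Sol_V$ denotes the set of solutions of \eqref{minrelax}, then
$$\I_N(V):=\min\big\{\|\rho\|\ :\ \rho\in\Sol_V\big\}$$
is a multiple of $1/N$. These results do not say which strata can be active together, nor how $\I_N(V)$ passes from one value to another. It was conjectured in \cite[Remark 2.4]{bbcd} that the stratum $k$ alone suffices when $\|\rho\|=k/N$. At the end of \cite{bbcd} the map $Z\mapsto\I_N(ZV)$ is expected to be nondecreasing, which is reported there to hold for $N=2$.

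The first question was studied by Di Marino, Lewin and Nenna \cite{dln} in the grand-canonical setting, where the number of particles has no upper limit. They proved that the active strata lie at distance $O(\sqrt n)$ from the mean particle number $n$, and that they are consecutive if $d=1$. In the plane they found six points for which the strata $2$ and $4$ are the active ones, thereby disproving the above conjecture. Nesting this example $j$ times gives the strata $(6^j\pm2^j)/2$, hence a spread of order $n^{\log2/\log6}\approx n^{0.387}$. The same examples show that ground state energies need not be convex in the number of electrons \cite{dln2}. For general costs, Bindini and Bouchitt\'e \cite{bb} conjectured that the spread is $o(N)$, and they studied ionization thresholds in the limit $N\to\infty$. To our knowledge, the true order of the spread for the Coulomb cost and the monotonicity in $Z$ have remained open.

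We settle both points. For $k\ge1$ let $Q(k)$ be the integer nearest to $\sqrt{2k}$, that is
\be\label{defQ}
\binom{Q(k)}2<k\le\binom{Q(k)+1}2,
\ee
and set $Q(0)=1$. Two active strata $k<l$ of an optimal decomposition always satisfy
\be\label{introbound}
l-k\le Q(k).
\ee
This estimate is essentially due to \cite{dln}. Our main result (Theorem \ref{main}) is its converse: for $d\ge2$, {\it every} pair $1\le k<l\le N$ with
$$l-k\le Q(k)-1$$
is the set of active strata of some smooth density. The same is true of $l-k=Q(k)$ when $k$ or $k+1$ is a triangular number. We do not decide the case $l-k=Q(k)$ for the other values of $k$. As for \eqref{minrelax}, we show that the jumps of $Z\mapsto N\I_N(ZV)$ obey \eqref{introbound}, that this bound is again sharp to within one particle, and that it is so for {\it downward} jumps as well (Theorems \ref{quant} and \ref{jumps}). Strengthening the potential can even expel one third of the electrons (Corollary \ref{third}).

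All the examples come from one geometric statement. There are $q^2+2q-2$ points in the plane on which the Coulomb energy of unit charges with free signs is minimal only when the total charge is $\pm q$, whereas this is impossible with $q^2$ points or fewer. We add one unit of charge at a time. To do so we tie a cluster of charge $2$ to the previous cluster by an alternating chain, whose points are placed at an equilibrium of the {\it logarithmic} interaction.

\smallskip
Section \ref{sstrata} contains the statement on the strata and the proof of \eqref{introbound}. The planar sets are built in Section \ref{sconstr}, where the converse is deduced. Section \ref{smass} deals with the quantized mass.

\bigskip
The following notation is used throughout.
\begin{itemize}
\item[--] $\|\rho\|$ is the mass of $\rho$, and $C_0$ is the space of continuous functions on $\R^d$ vanishing at infinity.
\item[--] $\X_N$ is the disjoint union of the spaces $(\R^d)^k$, $0\le k\le N$. Its elements $X$ are called {\it configurations}, and $\#X$ is their number of points.
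\item[--] $c(X)$ is the Coulomb energy of $X$, equal to $0$ if $\#X\le1$. Configurations of finite energy are also viewed as finite sets.
\item[--] $v(X)=\sum_{x\in X}v(x)$ for a function $v$.
\item[--] $K(s,t)=2(t-s)^{-3}$ for real numbers $s<t$, so that
\be\label{window}
\frac1{y-x}=\int_{-\infty}^x\int_y^{+\infty}K(s,t)\,dt\,ds\qquad\text{for }x<y.
\ee
\end{itemize}

\section{The active strata of the relaxed cost}\label{sstrata}

\subsection{The size of the spread}

We call {\it plan for $\rho$} a probability $P$ on $\X_N$ such that $\int\f(X)\,dP(X)=N\int\f\,d\rho$ for every bounded Borel function $\f$ on $\R^d$. A decomposition in \eqref{strat} yields a plan: take an optimal measure for each $\C_k(\rho_k)$ and put the remaining mass on the empty configuration. Conversely, symmetrizing a plan on each $(\R^d)^k$ yields a decomposition. Therefore \eqref{strat} reads
\be\label{plans}
\Cbar(\rho)=\inf\left\{\int c\,dP\ :\ P\text{ is a plan for }\rho\right\}.
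\ee
The infimum is attained when finite, and the active strata of an optimal decomposition are the integers $k$ such that the corresponding optimal plan charges $(\R^d)^k$.

\begin{theo}\label{main}
\begin{itemize}
\item[i)] Let $\Cbar(\rho)<+\infty$, and let $k<l$ be active strata of an optimal decomposition in \eqref{strat}. Then $l-k\le Q(k)$, and $l-k=1$ if $d=1$.
\item[ii)] Let $d\ge2$, and let $k,q\ge1$ be integers with
$$\binom{q+1}2-1\le k\le N-q.$$
For every $\theta\in(0,1)$ there exists $\rho\in\PP^-$ with a smooth compactly supported density, with $\Cbar(\rho)<+\infty$ and $N\|\rho\|=k+\theta q$, such that the active strata of every optimal decomposition are exactly $k$ and $k+q$.
\end{itemize}
\end{theo}

\begin{rema}\label{oneunit}
By \eqref{defQ}, the lower bound on $k$ in ii) holds for all $q\le Q(k)-1$. It holds for $q=Q(k)$ when $k$ or $k+1$ equals $\binom{Q(k)+1}2$. So the maximal spread is always known up to one particle, and it is known exactly for $k=1,2,3,5,6,9,10,14,15,\dots$ The first undecided pair is $(k,l)=(4,7)$.
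\end{rema}

\begin{rema}
The proof of ii) does not use the restriction $\#X\le N$ on competitors. The measures $N\rho$ therefore also show that the square root estimate of \cite{dln} is optimal for the grand-canonical problem. Since $\theta$ can be close to $0$ or to $1$, an active stratum may lie at distance $\sqrt{2n}-O(1)$ from the mean particle number $n$, on either side.
\end{rema}

\subsection{Signings and the upper bound}

A {\it signing} of a finite set $\Sigma\subset\R^d$ is a map $\sigma:\Sigma\to\{-1,1\}$. Its {\it charge} is $|\sum_x\sigma(x)|$ and its energy is
$$E(\sigma)=\sum_{\{x,y\}\subset\Sigma}\frac{\sigma(x)\sigma(y)}{|x-y|}=2\,c(\{\sigma=1\})+2\,c(\{\sigma=-1\})-c(\Sigma),$$
the sum being over pairs of distinct points. A signing is {\it optimal} if it minimizes $E$.

We prove assertion i) in full, because we need it with the restriction $\#X\le N$ and with the equality case below excluded. The exchange argument follows \cite{dln}, and the average over half-spaces is a device of Frank, Killip and Nam \cite{fkn}. The collinear case reflects the classical structure of convex repulsive interactions on a line \cite{hub,cdd}.

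\begin{lemm}\label{upper}
Let $\#\Sigma=n\ge2$ and let $\sigma$ be an optimal signing with charge $q$. Then $q^2<n$. If $\Sigma$ lies on a line, the signs of $\sigma$ alternate, so that $q\le1$.
\end{lemm}

\begin{proof}
If $\Sigma\subset\R$, formula \eqref{window} gives
$$E(\sigma)=\frac12\iint_{s<t}K(s,t)\bigg[\Big(\sum_{x\in\Sigma\cap(s,t)}\sigma(x)\Big)^2-\#\big(\Sigma\cap(s,t)\big)\bigg]ds\,dt.$$
The two alternating signings, and only these, minimize the square for all intervals $(s,t)$ at once. This proves the collinear case.

Assume now that $\Sigma$ is not collinear. Reversing the signs on $S\subset\Sigma$ changes the energy by $-2w(S)$, where
$$w(S)=\sum_{x\in S,\ y\notin S}\frac{\sigma(x)\sigma(y)}{|x-y|}.$$
Hence $w(S)\le0$. Take $S=\{x\in\Sigma:x\cdot e<t\}$ and integrate over $t\in\R$ and over the unit vectors $e$. The set of $(e,t)$ separating $x$ from $y$ has measure proportional to $|x-y|$, and we find
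$$q^2-n=2\sum_{\{x,y\}\subset\Sigma}\sigma(x)\sigma(y)\le0.$$
If equality holds, then $w(S)=0$ whenever $S$ is cut off by a hyperplane which avoids $\Sigma$. By the Sylvester--Gallai theorem, some line contains exactly two points $x,y$ of $\Sigma$. Choose a hyperplane which contains this line and no other point of $\Sigma$, and let $S$ be the set of points strictly on one side. Small perturbations of the hyperplane cut off each of the sets $S$, $S\cup\{x\}$, $S\cup\{y\}$ and $S\cup\{x,y\}$. This contradicts the identity
$$w(S\cup\{x\})+w(S\cup\{y\})-w(S)-w(S\cup\{x,y\})=\frac{2\sigma(x)\sigma(y)}{|x-y|}.\qedhere$$
\end{proof}

We say that a pair $A,B\in\X_N$ of finite energy is {\it stable} if $c(A)+c(B)\le c(A')+c(B')$ whenever its $\#A+\#B$ points are redistributed into two configurations $A',B'\in\X_N$.

\begin{lemm}\label{stable}
If $A,B$ is stable and $k=\#B<\#A=l$, then $l-k\le Q(k)$, and $l-k=1$ if $d=1$.
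\end{lemm}

\begin{proof}
We may assume $q=l-k\ge2$. On the symmetric difference $\Sigma$ of $A$ and $B$, let $\sigma$ be the signing equal to $1$ on $A\setminus B$ and to $-1$ on $B\setminus A$. Its charge is $q$. Let $\sigma'$ be an optimal signing of $\Sigma$. If its charge is less than $q$, the two sets $(A\cap B)\cup\{\sigma'=\pm1\}$ have at most $l$ points each. Stability then gives $E(\sigma)\le E(\sigma')$, so that $\sigma$ is optimal too. In all cases some optimal signing has charge at least $q$. By Lemma \ref{upper} we get $d\ge2$ and $q^2<\#\Sigma\le2k+q$. This means $\binom q2<k$, that is $q\le Q(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $P$ be an optimal plan. By Lemma \ref{stable}, it suffices to show that $P\otimes P$-almost every pair is stable. There are finitely many ways of redistributing labelled points. So, if the claim fails, one of them, say $(A,B)\mapsto(A',B')$, strictly decreases the cost on a set of positive measure. Let $\Gamma$ be the restriction of $P\otimes P$ to this set. Its images $\Gamma_A,\Gamma_B$ under the two projections are at most $P$. With the analogous notation for the images under $A'$ and $B'$, the measure
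$$P+\tfrac12\big(\Gamma_{A'}+\Gamma_{B'}-\Gamma_A-\Gamma_B\big)$$
is then a plan for $\rho$ with a smaller cost, which is absurd.
\end{proof}

\section{Existence of optimal signings with large charge}\label{sconstr}

The next result shows that Lemma \ref{upper} is almost exact.

\begin{theo}\label{sets}
For every $q\ge2$ there is a set $\Sigma_q\subset\R^2$ of $q^2+2q-2$ points whose optimal signing is unique up to a global change of sign and has charge $q$.
\end{theo}

The proof is by induction on $q$. We first treat $q=2$, and then study the chain used in the inductive step.

\subsection{Preliminary results}

The six points below are a variant, with integer mutual distances, of the example of \cite{dln,dln2}.

\begin{lemm}\label{six}
Let $\Sigma_2=\{(\pm48,0),(\pm21,0),(0,\pm20)\}$, and let $\sigma_2$ be equal to $-1$ at $(\pm21,0)$ and to $1$ elsewhere. The only optimal signings of $\Sigma_2$ are $\pm\sigma_2$.
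\end{lemm}

\begin{proof}
Denote by $\xi_\pm,\eta_\pm,\zeta_\pm$ the signs at the three pairs of points, in the above order. Then
\begin{align*}
E={}&\frac{\xi_+\xi_-}{96}+\frac{\eta_+\eta_-}{42}+\frac{\zeta_+\zeta_-}{40}+\frac{\xi_+\eta_++\xi_-\eta_-}{27}+\frac{\xi_+\eta_-+\xi_-\eta_+}{69}\\
&+(\zeta_++\zeta_-)\Big(\frac{\xi_++\xi_-}{52}+\frac{\eta_++\eta_-}{29}\Big).
\end{align*}
If $\zeta_+\ne\zeta_-$, the last term vanishes and the collinear case of Lemma \ref{upper} gives
$$E\ge-\frac1{96}-\frac1{42}-\frac1{40}-\frac2{27}+\frac2{69}>-0.1044.$$
Otherwise we may assume $\zeta_+=\zeta_-=1$. Up to a reflection, the values of $10^4E$, rounded to the nearest integer, are
$$\begin{array}{c|rrrr}
(\eta_+,\eta_-)\ \backslash\ (\xi_+,\xi_-)&(+,+)&(+,-)&(-,+)&(-,-)\\ \hline
(-,-)&-1048&-995&-995&-526\\
(+,-)&885&359&-543&-653\\
(+,+)&3771&1763&1763&172
\end{array}$$
The first entry corresponds to $\sigma_2$.
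\end{proof}

At the points $(\pm s,0)$, $s>48\eps$, the set $\eps\Sigma_2$ with the signs $\sigma_2$ generates the potential
\be\label{quadrupole}
\begin{split}
\f_\eps(s)&=\frac{2s}{s^2-48^2\eps^2}-\frac{2s}{s^2-21^2\eps^2}+\frac2{\sqrt{s^2+20^2\eps^2}}\\
&=\frac2s+\frac{3326\,\eps^2}{s^3}+O(\eps^4),
\end{split}
\ee
locally uniformly in $s>0$. We set $\f_0(s)=2/s$.

\medskip
Fix now an integer $a\ge2$, put $m=2a-3$, and consider the charges
$$z_0=a,\qquad z_i=(-1)^i\quad(1\le i\le m),\qquad z_{m+1}=2.$$
They are placed at $x_0=0$, $x_{m+1}=1$ and at a point $x=(x_1,\dots,x_m)$ of
$$\Delta=\{0<x_1<\dots<x_m<1\}.$$
The value of $m$ is chosen so that $(\sum_iz_i)^2=(a+1)^2=\sum_iz_i^2$, that is
\be\label{null}
\sum_{i<j}z_iz_j=0.
\ee
We shall place the charges at a critical point of
$$\Phi(x)=\sum_{0\le i<j\le m+1}z_iz_j\log(x_j-x_i).$$
Condition \eqref{null} is the classical necessary condition for a stationary system of point vortices, see \cite{oneil}.

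\begin{lemm}\label{coercive}
The function $\Phi$ tends to $+\infty$ at the boundary of $\Delta$.
\end{lemm}

\begin{proof}
Let $d_{ij}$ be the largest of the gaps $x_{l+1}-x_l$ with $i\le l<j$. Since $d_{ij}\le x_j-x_i\le(m+1)d_{ij}$, the function $\Phi$ differs by a bounded term from
$$\sum_{i<j}z_iz_j\log d_{ij}=-\int_0^1\Big(\sum_{i<j,\ d_{ij}<t}z_iz_j\Big)\frac{dt}t.$$
Cut $\{0,\dots,m+1\}$ into blocks at the gaps of length at least $t$. The inner sum runs over the pairs lying in one block, and a block $I$ contributes the integer $\frac12\big((\sum_Iz_i)^2-\sum_Iz_i^2\big)$. This is zero for a singleton, and also for the full block by \eqref{null}. For any other block it is negative, because $|\sum_Iz_i|\le\max_I|z_i|$. Thus the inner sum is never positive, and it is at most $-1$ when $t$ lies between the smallest gap and $1/(m+1)$. The conclusion follows.
\end{proof}

For $x\in\Delta$ and small $\eps\ge0$ we introduce the couplings
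$$J_{ij}=\frac{z_iz_j}{x_j-x_i}\quad(0\le i<j\le m),\qquad J_{i,m+1}=z_i\,\f_\eps(1-x_i)\quad(0\le i\le m),$$
and we set
$$F_i=\sum_{j>i}J_{ij}-\sum_{j<i}J_{ji},\qquad E_\eps(\tau)=\sum_{i<j}J_{ij}\tau_i\tau_j\quad\text{for }\tau\in\{-1,1\}^{m+2}.$$
We call $x$ an {\it $\eps$-equilibrium} if $F_1=\dots=F_m=0$. The $0$-equilibria are the critical points of $\Phi$. Computing $\sum_iF_i$ and $\sum_ix_iF_i$, and using \eqref{null}, we obtain at an $\eps$-equilibrium
\be\label{virial}
-F_0=F_{m+1}=-\sum_{i<j}(x_j-x_i)J_{ij}=-\sum_{i=0}^mz_i\big[(1-x_i)\f_\eps(1-x_i)-2\big].
\ee
In particular all the $F_i$ vanish at a $0$-equilibrium.

Let $G_0=(-\infty,x_1)$ and $G_j=(x_j,x_{j+1})$ for $1\le j\le m$. We denote by $\Od$ the union of the $G_j$ with $j$ odd, which contains $G_m$, and by $\Ev$ the union of those with $j$ even. Finite sets of real numbers are neglected below. For $S\subset\{1,\dots,m\}$ put
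$$U(S)=-\sum_{\substack{1\le i<j\le m\\ i\in S,\ j\notin S}}\frac{z_iz_j}{x_j-x_i},\qquad g(s)=\sum_{i\in S,\ x_i>s}z_i.$$

\begin{lemm}\label{flip}
For every $x\in\Delta$ and every $S$ we have
\be\label{Ubound}
U(S)\ge\int_{\Od\cup(1,\infty)}\int_{-\infty}^tK(s,t)\big(g(s)-g(t)\big)_+\,ds\,dt\ge0.
\ee
If $x$ is an $\eps$-equilibrium, $\tau_0=1$ and $S=\{1\le i\le m:\tau_i=-1\}$, then
\be\label{change}
E_\eps(\tau)-E_\eps(1,\dots,1)=\begin{cases}
4U(S)+2F_{m+1}&\text{if }\tau_{m+1}=-1,\\
4U(S)-4\sum_{i\in S}J_{i,m+1}&\text{if }\tau_{m+1}=1.
\end{cases}
\ee
\end{lemm}

\begin{proof}
Consider an interval $(s,t)$ for which $I=\{1\le i\le m:s<x_i<t\}$ is not empty. Put $l=\max I$ and $\delta=\sum_{i\in S\cap I}z_i=g(s)-g(t)$. As the signs alternate, $\sum_{i<j\le l}z_j=(z_l-z_i)/2$ for each $i\in I$. Hence
$$-\sum_{\substack{i<j\\ i\in S\cap I,\ j\in I\setminus S}}z_iz_j=-\sum_{i\in S\cap I}z_i\,\frac{z_l-z_i}2+\frac{\delta^2-\#(S\cap I)}2=\frac{\delta(\delta-z_l)}2.$$
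By \eqref{window}, $U(S)$ is the integral of this quantity against $K$, the intervals with $I=\emptyset$ (for which $\delta=0$) contributing nothing. The quantity is nonnegative because $\delta$ is an integer. If $t\in\Od\cup(1,\infty)$, then $z_l=-1$ and it is at least $\delta_+$. This proves \eqref{Ubound}.

Let $W_+$ be the sum of the $J_{ij}$ over the pairs $i<j$ with $(\tau_i,\tau_j)=(-1,1)$, and let $W_-$ be the sum over those with $(\tau_i,\tau_j)=(1,-1)$. Then $W_+-W_-=\sum_{\tau_i=-1}F_i$, and the left-hand side of \eqref{change} equals
$$-2(W_++W_-)=-4W_++2\sum_{\tau_i=-1}F_i.$$
Finally $W_+=-U(S)$ if $\tau_{m+1}=-1$, and $W_+=-U(S)+\sum_{i\in S}J_{i,m+1}$ otherwise.
\end{proof}

The first case of \eqref{change} will be handled by \eqref{Ubound}. The second one requires the following estimate, which is the core of the construction. It says that the chain does not screen its two end charges.

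\begin{prop}\label{noscreen}
At a $0$-equilibrium, every nonempty set $S\subset\{1,\dots,m\}$ satisfies
$$U(S)>2\sum_{i\in S}\frac{z_i}{1-x_i}.$$
\end{prop}

\begin{proof}
We use the measures $\alpha=t^{-2}dt$ on $(0,1)$ and $\beta=(1-t)^{-2}dt$ on $(-\infty,1)$, and we write
$$\K(D,D')=\iint_{s\in D,\ t\in D',\ s<t}K(s,t)\,ds\,dt.$$

\med{\bf Step 1. }{\it Let $r=1-x_m$, and let $T$ be a union of odd gaps other than $G_m$. Then
\begin{gather}
\alpha(\Od)=1,\qquad\beta(\Ev)=a,\label{masses}\\
\K(T,\Od\setminus T)\ge a\,\alpha(T)+\beta(T),\label{flux}\\
3ar\ge1.\label{lastgap}
\end{gather}}
The equations $F_0=0$ and $F_{m+1}=0$ read $\sum_{j=1}^mz_j/x_j=-2$ and $\sum_{j=1}^mz_j/(1-x_j)=-a$, which is \eqref{masses}.

View the system as a charge $a$ at $0$, a charge $1$ at $1$, and one dipole $(-1,+1)$ at the ends of each odd gap. The dipole on $G_j$ generates the potential $\int_{G_j}(t-s)^{-2}ds$ at a point $t$ on its right, and the opposite of this at a point on its left. Two dipoles on $G_j$ and $G_l$, $j<l$, have the interaction $-\K(G_j,G_l)$. For $j<m$ odd, the equation $F_j+F_{j+1}=0$ therefore becomes
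$$\K(G_j,\Od\setminus G_j)-\K(\Od\setminus G_j,G_j)=a\,\alpha(G_j)+\beta(G_j).$$
Summing over $G_j\subset T$, the terms internal to $T$ cancel and \eqref{flux} follows.

With $\Od'=\Od\setminus G_m$, the equations $F_m=0$ and $F_{m+1}=0$ are also
$$\frac a{x_m}+\int_{\Od'}\frac{ds}{(x_m-s)^2}=\frac2r,\qquad a+\beta(\Od')=\frac1r.$$
The function $(u+r)^{-2}-\frac19u^{-2}$ of $u>0$ is positive exactly for $u>r/2$, and its integral over $(r/2,\infty)$ is $\frac4{9r}$. Taking $u=x_m-s$, we get $\beta(\Od')\le\frac19\cdot\frac2r+\frac4{9r}=\frac2{3r}$, whence \eqref{lastgap}.

\med{\bf Step 2. }{\it If $D$ is a nonempty union of some of the gaps $G_0,\dots,G_{m-1}$, then
\be\label{cut}
\K(D,\Od\setminus D)>\beta(D).
\ee}
Let $h=\K(\Od\cap D,\Od\setminus D)-\beta(\Od\cap D)$. By \eqref{flux} and \eqref{masses},
\be\label{hpos}
h\ge a\,\alpha(\Od\cap D)=a\big(1-\alpha(\Od\setminus D)\big)\ge0.
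\ee
For $y\in\Ev$ define
$$p(y)=\begin{cases}
\alpha(\Od\setminus D)&\text{if }y\le0,\\[1mm]
\displaystyle(1-y)^2\int_{(\Od\setminus D)\cap(y,1)}K(y,t)\,dt&\text{if }y>0.
\end{cases}$$
The half-line $(-\infty,0)$ is either contained in $D$ or disjoint from it. Its $\beta$-measure is $1$, and $\K((-\infty,0),\Od\setminus D)=\alpha(\Od\setminus D)$. Consequently
\be\label{excess}
\K(D,\Od\setminus D)-\beta(D)=h+\int_{\Ev\cap D}(p-1)\,d\beta.
\ee
We claim that
\be\label{claim}
h\ge a\big(1-p(y)\big)\quad\text{for all }y\in\Ev,\quad\text{with strict inequality if }y>0.
\ee
For $y\le0$, or if $p(y)>1$, this follows from \eqref{hpos}. So let $y>0$ and $p(y)\le1$, and put $\lambda=1-y$ and $Y=(\Od\setminus D)\cap(y,1)$. Since $G_m\subset Y$,
$$1\ge p(y)\ge\frac{\lambda^2}{(\lambda-r)^2}-1.$$
Thus $\lambda\ge(2+\sqrt2)r>3r$, and $a\lambda>1$ by \eqref{lastgap}. For $t\in Y$ we have $t-y\le\lambda t\le\lambda$, and so
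\begin{align*}
\frac a{t^2}+\int_0^yK(s,t)\,ds&=\frac{a-1}{t^2}+\frac1{(t-y)^2}\le\frac{(a-1)\lambda^2+1}{(t-y)^2}\\
&<\frac{2a\lambda}{(t-y)^2}\le a\lambda^2K(y,t).
\end{align*}
Integration over $Y$ gives
\be\label{jumpover}
a\,\alpha(Y)+\K\big((0,y),Y\big)<a\,p(y).
\ee
Now apply \eqref{flux} to $T=\Od\setminus Y$, which contains $\Od\cap D$ and is contained in $(\Od\cap D)\cup(0,y)$. We obtain
$$\K(\Od\cap D,\Od\setminus D)+\K\big((0,y),Y\big)\ge\K(T,Y)\ge a\big(1-\alpha(Y)\big)+\beta(\Od\cap D).$$
Together with \eqref{jumpover}, this proves \eqref{claim}.

If $\Ev\cap D\neq\emptyset$, this set contains a subinterval of $(0,1)$. By \eqref{claim} and \eqref{masses}, the right-hand side of \eqref{excess} is then strictly larger than $h-\frac ha\beta(\Ev)=0$. If $\Ev\cap D=\emptyset$, it equals $h$, which is positive by \eqref{hpos}. So \eqref{cut} holds.

\med{\bf Step 3. }{\it Conclusion.}
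We have $\sum_{i\in S}z_i/(1-x_i)=\int g\,d\beta$. If $g\le0$, this integral is negative because $S\ne\emptyset$, while $U(S)\ge0$. Otherwise consider the level sets $D_l=\{g\ge l\}$ for $1\le l\le\max g$, to which Step 2 applies. The number of indices $l$ with $s\in D_l$ and $t\notin D_l$ is at most $(g(s)-g(t))_+$. Moreover $\K(D_l,(1,\infty))=\beta(D_l)$. Hence \eqref{Ubound} and \eqref{cut} yield
$$U(S)\ge\sum_l\big[\beta(D_l)+\K(D_l,\Od\setminus D_l)\big]>2\sum_l\beta(D_l)\ge2\int g\,d\beta.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{sets}}

The case $q=2$ is Lemma \ref{six}. Assume that $\Sigma_a$ has been constructed for some $a\ge2$, and let $\sigma_a$ be its optimal signing with sum $+a$. At a $0$-equilibrium $F_{m+1}$ vanishes, so that reversing the last charge costs nothing. The second order term in \eqref{quadrupole} will break this tie.

\med{\bf Step 1. }{\it Along a sequence $\eps\to0^+$ there are $\eps$-equilibria $x^\eps$, converging in $\Delta$, at which the only minimizers of $E_\eps$ are $\pm(1,\dots,1)$.}

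By Lemma \ref{coercive}, the set $\Lambda=\{\Phi\le\min\Phi+1\}$ is a compact subset of $\Delta$. Let $x^\eps$ minimize on $\Lambda$ the function
$$\Phi_\eps(x)=\Phi(x)+\sum_{i=1}^mz_i\int_1^{1-x_i}\big(\f_\eps-\f_0\big)(s)\,ds,$$
which converges uniformly to $\Phi$ on $\Lambda$. Along a sequence, $x^\eps$ converges to a minimizer $x^0$ of $\Phi$. This point is a $0$-equilibrium and is interior to $\Lambda$. Since $\partial_i\Phi_\eps=-F_i$, the point $x^\eps$ is an $\eps$-equilibrium for small $\eps$.

By Proposition \ref{noscreen} and continuity, the second expression in \eqref{change} is positive at $x^\eps$ for all $S\ne\emptyset$, provided $\eps$ is small. To treat the first one, put $u_i=1/(1-x_i^0)$. From \eqref{virial} and \eqref{quadrupole},
$$\lim_{\eps\to0}\frac{F_{m+1}}{\eps^2}=-3326\sum_{i=0}^mz_iu_i^2.$$
At $x^0$ we have $\sum_{i=0}^mz_iu_i=0$ and $u_0=1$. Therefore
$$\sum_{i=0}^mz_iu_i^2=\sum_{i=1}^m(-1)^iu_i(u_i-1)<0,$$
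because $m$ is odd and $u_i(u_i-1)$ is positive and increasing in $i$. Thus $F_{m+1}>0$ at $x^\eps$ for small $\eps$. As $U(S)\ge0$, the first expression in \eqref{change} is positive as well.

\med{\bf Step 2. }{\it For $\eps$ small in the above sequence, and then $\delta>0$ small, we may take
$$\Sigma_{a+1}=\delta\Sigma_a\ \cup\ \big\{(x_i^\eps,0):1\le i\le m\big\}\ \cup\ \big((1,0)+\eps\Sigma_2\big).$$}
The number of points is $(a^2+2a-2)+(2a-3)+6=(a+1)^2+2(a+1)-2$. The interaction of either end cluster with the remaining points is bounded uniformly for small $\eps$ and $\delta$. On the other hand, a non-optimal signing of a cluster exceeds the optimal internal energy by a positive constant times $1/\delta$ or $1/\eps$. Every optimal signing of $\Sigma_{a+1}$ is therefore equal to $\tau_0\sigma_a$ on the first cluster, to $\tau_iz_i$ at $(x_i^\eps,0)$, and to $\tau_{m+1}\sigma_2$ on the last cluster, for some $\tau\in\{-1,1\}^{m+2}$.

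Fix $\eps$. After subtracting the internal energies of the two clusters, which do not depend on $\tau$, the energy of such a signing tends to $E_\eps(\tau)$ as $\delta\to0$. By Step 1, $\tau=\pm(1,\dots,1)$ when $\delta$ is small. The charge is then $\sum_iz_i=a+1$, and the induction is complete.\qed

\subsection{From signings to densities}

We now turn the two halves of an optimal signing into two competing configurations.

\begin{lemm}\label{two}
Let $k,q\ge1$ satisfy $k\ge\binom{q+1}2-1$, and assume $d\ge2$ if $q\ge2$. There exist finite sets $A,B\subset\R^d$, neither containing the other, with $\#A=k+q$ and $\#B=k$, and a positive function $v$ on $\Omega=A\cup B$, such that $A$ and $B$ are the only minimizers of $c(X)-v(X)$ among the subsets of $\Omega$. If $k\ge\max\{2,\binom{q+1}2\}$, we can require either $v(A)>v(B)$ or $v(A)<v(B)$.
\end{lemm}

\begin{proof}
Let $\Sigma=\Sigma_q$ if $q\ge2$, and let $\Sigma$ consist of three collinear points if $q=1$. Its optimal signing, unique up to sign, splits it into $A_0$ and $B_0$ with $\#A_0=\#B_0+q$ and $\#B_0=\max\{1,\binom{q+1}2-1\}$. Choose a set $R$ of $k-\#B_0$ further points, and put $A=A_0\cup R$ and $B=B_0\cup R$. Define
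$$v(x)=\begin{cases}
\displaystyle\frac12\sum_{y\in\Sigma\setminus\{x\}}\frac1{|x-y|}+\sum_{y\in R}\frac1{|x-y|}&\text{if }x\in\Sigma,\\[5mm]
\displaystyle1+\sum_{y\in\Omega\setminus\{x\}}\frac1{|x-y|}&\text{if }x\in R.
\end{cases}$$
Adding a missing point of $R$ decreases $c-v$, so all minimizers contain $R$. If $X=R\cup\{\sigma=1\}$ for a signing $\sigma$ of $\Sigma$, then
$$c(X)-v(X)=c(R)-v(R)+\tfrac14\big(E(\sigma)-c(\Sigma)\big).$$
The minimizers are thus $A$ and $B$, and $v(A)-v(B)=c(A)-c(B)$. Under the last assumption, $R$ is not empty. Placing one of its points very close to a point of $A_0$, or of $B_0$, gives $c(A)-c(B)$ the desired sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Take $A,B,\Omega,v$ from Lemma \ref{two}. Let $e$ be the minimum of $c-v$, and choose $\gamma>0$ such that $c-v\ge e+3\gamma$ on all subsets of $\Omega$ other than $A$ and $B$. Surround the points $p\in\Omega$ by disjoint balls of radius $\delta$, and extend $v$ by the constant $v(p)$ on the ball of center $p$. Let $\rho$ be smooth and carried by these balls, the $N\rho$-measure of a ball being
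$$\theta\ \text{ if }p\in A\setminus B,\qquad1-\theta\ \text{ if }p\in B\setminus A,\qquad1\ \text{ if }p\in A\cap B.$$
Then $N\|\rho\|=k+\theta q$.

Say that a configuration is {\it of type $A$} if it consists of one point in each ball centered in $A$, and define type $B$ likewise. For small $\delta$, we have $c-v\le e+\gamma$ on these two types and $c-v\ge e+2\gamma$ on all other configurations in the balls. This follows by continuity if no ball contains two points. Otherwise it follows from
$$c(X)-v(X)\ge\sum_{p\in\Omega}\Big(\frac{n_p(n_p-1)}{4\delta}-n_pv(p)\Big),$$
where $n_p$ is the number of points in the ball of center $p$. Mixing two product measures of types $A$ and $B$, with weights $\theta$ and $1-\theta$, gives a plan for $\rho$. So $\Cbar(\rho)<+\infty$.

Let $P$ be an optimal plan. It also minimizes $\int(c-v)\,dP$, since $\int v(X)\,dP$ is the same for all plans. Let $\mu_A,\mu_B$ be the probabilities of the two types, and let $P'$ be the remaining part of $P$, of mass $\mu=1-\mu_A-\mu_B$. The measure $\nu$ defined by $\int\f\,d\nu=\int\f(X)\,dP'$ gives to the three kinds of balls the masses
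$$\theta-\mu_A,\qquad1-\theta-\mu_B,\qquad\mu.$$
The first two are nonnegative, since such balls exist, and their sum is $\mu$. We may therefore replace $P'$ by two product measures of types $A$ and $B$, with these two masses, whose factors are the normalized restrictions of $\nu$ to the balls. The result is a plan for $\rho$, and the cost has decreased by at least $\gamma\mu$. Hence $\mu=0$, $\mu_A=\theta$ and $\mu_B=1-\theta$. The active strata are exactly $k$ and $k+q$.
\end{proof}

\section{Jumps of the quantized mass}\label{smass}

We return to problem \eqref{minrelax}. For $V\in C_0$, we call {\it ground states} the minimizers on $\X_N$ of
$$H_V(X)=c(X)-\frac1NV(X).$$
They exist: along a subsequence of a minimizing sequence, each point converges or goes to infinity, and discarding the latter points does not increase the limit energy. Let $k^-(V)$ and $k^+(V)$ be the least and the largest number of points of a ground state. By \eqref{plans},
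$$\Cbar(\rho)-\int V\,d\rho=\inf\left\{\int H_V\,dP\ :\ P\text{ is a plan for }\rho\right\}.$$
So $\rho\in\Sol_V$ if and only if $\rho$ has a plan concentrated on ground states. In particular $\I_N(V)=k^-(V)/N$, which is the quantization theorem of \cite{bbcd}. The next statement describes the masses of all the minimizers and controls their variation.

\begin{theo}\label{quant}
Let $V\in C_0$ and $k^\pm=k^\pm(V)$. Then
$$\big\{N\|\rho\|\ :\ \rho\in\Sol_V\big\}=[k^-,k^+]\qquad\text{and}\qquad k^+\le k^-+Q(k^-).$$
Moreover, for all $Z$ close enough to $1$,
$$k^-\le N\,\I_N(ZV)\le k^-+Q(k^-).$$
If $d=1$, both bounds hold with $1$ in place of $Q(k^-)$.
\end{theo}

\begin{proof}
The description of the masses follows from that of $\Sol_V$. Two ground states form a stable pair, because a redistribution leaves the total potential energy unchanged. The bound on $k^+$ thus comes from Lemma \ref{stable}.

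Let $Z_n\to1$, and let $X_n$ be ground states for $Z_nV$ with a fixed number $j$ of points. It suffices to prove that $k^-\le j\le\max\{k^+,k^-+1\}$. After extraction, $j_0$ of the points converge and the others go to infinity. By lower semicontinuity the limit points form a ground state for $V$, so that $k^-\le j_0\le k^+$. We may assume $j>j_0$, and then $k^-<N$.

Let $B$ be a ground state for $V$ with $k^-$ points, and let $y_n$ be a point of $X_n$ of largest norm. Neither removing $y_n$ from $X_n$ nor adding it to $B$ lowers the corresponding energy. Hence
$$\sum_{y\in X_n\setminus\{y_n\}}\frac1{|y_n-y|}\le\frac{Z_nV(y_n)}N\le Z_n\sum_{b\in B}\frac1{|y_n-b|}.$$
Multiply by $|y_n|$, use $|y_n-y|\le2|y_n|$ for the escaping points, and let $n\to\infty$. We get $j_0+\frac12(j-j_0-1)\le k^-\le j_0$, whence $j=k^-+1$.
\end{proof}

Since $Q$ is nondecreasing, a jump of $Z\mapsto N\I_N(ZV)$ between two values $k<l$ satisfies $l-k\le Q(k)$. We now show that this is sharp in both directions.

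\begin{theo}\label{jumps}
Let $q\ge1$ and $\max\{2,\binom{q+1}2\}\le k\le N-q$, and assume $d\ge2$ if $q\ge2$. There exist $\eta>0$ and nonnegative, compactly supported Lipschitz potentials $V^\uparrow,V^\downarrow$ with the following properties.
\begin{itemize}
\item[i)] All elements of $\Sol_{ZV^\uparrow}$ have mass $\frac kN$ for $1-\eta<Z<1$, and mass $\frac{k+q}N$ for $1<Z<1+\eta$.
\item[ii)] All elements of $\Sol_{ZV^\downarrow}$ have mass $\frac{k+q}N$ for $1-\eta<Z<1$, and mass $\frac kN$ for $1<Z<1+\eta$.
\end{itemize}
For $Z=1$, the masses of the minimizers fill the interval $[\frac kN,\frac{k+q}N]$ in both cases.
\end{theo}

\begin{rema}
For $d\ge2$ and $k\ge2$, the value $q=Q(k)-1$ is allowed as soon as $N\ge k+q$. The extreme value $q=Q(k)$ is allowed when $k$ is a triangular number.
\end{rema}

The passage from a finite set to a continuous potential is made by the following lemma.

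\begin{lemm}\label{wells}
Let $v$ be a positive function on a nonempty finite set $\Omega\subset\R^d$, and let
$$V(x)=N\max_{p\in\Omega}\big(v(p)-L|x-p|\big)_+.$$
If $L$ is large, then for all $Z\in[\frac12,2]$ the ground states for $ZV$ are the minimizers of $c(X)-Zv(X)$ among the subsets of $\Omega$ with at most $N$ points.
\end{lemm}

\begin{proof}
For large $L$, the set $\{V>0\}$ is a union of small disjoint balls centered in $\Omega$, and $V=Nv$ on $\Omega$. A ground state $X$ has negative energy, and removing one of its points cannot lower this energy. Hence $V>0$ on $X$. Moreover no ball contains two points of $X$, since their interaction would be at least $L/(2\max v)>2\max v$. Moving a point $x\in X$ to the center $p$ of its ball then changes $c(X)$ by at most a constant, independent of $L$, times $|x-p|$. It decreases the potential term by $ZL|x-p|$. For large $L$ this forces $X\subset\Omega$.
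\end{proof}

\begin{proof}[Proof of Theorem \ref{jumps}]
Take $A,B,v$ from Lemma \ref{two} with $v(A)\ne v(B)$, and $V$ from Lemma \ref{wells}. For $Z=1$ the ground states are $A$ and $B$. For $Z\ne1$ close to $1$ no other subset of $\Omega$ competes, and
$$H_{ZV}(A)-H_{ZV}(B)=(1-Z)\big(v(A)-v(B)\big).$$
The choice $v(A)>v(B)$ gives $V^\uparrow$, and the choice $v(A)<v(B)$ gives $V^\downarrow$.
\end{proof}

Although each jump is at most of order $\sqrt N$, downward jumps can add up to a fixed fraction of the mass.

\begin{coro}\label{third}
Let $d\ge1$, $N\ge3$ and $j=\lfloor N/3\rfloor$. There exist a nonnegative, compactly supported Lipschitz potential $V$ and numbers $0<Z_1<Z_2$ such that all elements of $\Sol_{Z_1V}$ have mass $3j/N$ and all elements of $\Sol_{Z_2V}$ have mass $2j/N$. In particular $Z\mapsto\I_N(ZV)$ is not nondecreasing.
\end{coro}

\begin{proof}
Apply Lemma \ref{two} with $k=2$, $q=1$ and $v(A)<v(B)$. For some $Z_1<1<Z_2$ close to $1$, the three-point set $A$ is the only minimizer of $c-Z_1v$ among the subsets of $\Omega$, and the two-point set $B$ is the only minimizer of $c-Z_2v$. Take $j$ translates of $(\Omega,v)$ very far from each other. Their mutual interaction is arbitrarily small. So the only minimizers on the union are the union of the translates of $A$ for $Z_1$, and that of the translates of $B$ for $Z_2$. Lemma \ref{wells} concludes the proof.
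\end{proof}

\begin{rema}
When $N$ is a multiple of $3$, the minimizers are probabilities for $Z_1V$ and have mass $2/3$ for the stronger potential $Z_2V$. Thus the set of charges for which \eqref{minrelax} is solved by a probability need not be a half-line. This answers in the negative the question raised in \cite[Remark 5.3]{bbcd}.
\end{rema}

\end{document}
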